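\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
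\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}

\title[Harmonic metrics, Hull-Strominger system, holonomy]{Harmonic metrics for the Hull-Strominger system and holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Fernandez and Gonzalez Molina proved that a solution of the Hull-Strominger system which carries a harmonic metric is polystable, and asked whether such a metric always exists. We show that both properties hold exactly when the quadratic form in the Bianchi identity is non-degenerate on the holonomy algebra of the gauge fields, for a large class of manifolds with stable tangent bundle. On a simply connected threefold with indecomposable tangent bundle, and with the tangent bundle as first gauge bundle, this proves existence and polystability for every solution except the standard embedding, for which both fail. We obtain a similar criterion for solutions of Fu-Yau type, and non-K\"ahler counterexamples on the Iwasawa manifold.
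\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Hull-Strominger system \cite{Hull,Strom} couples a conformally balanced Hermitian metric $g$ on a Calabi-Yau manifold $(X,\Omega)$, not necessarily K\"ahler, to Hermitian-Einstein metrics $h_0,h_1$ on two holomorphic bundles $V_0,V_1$. The coupling is given by the Bianchi identity
$$
dd^c\omega=c(F\wedge F),\qquad c=\alpha\tr_{V_0}-\alpha\tr_{V_1},\qquad F=(F_{h_0},F_{h_1}).
$$
In the original system, $X$ is a threefold and $V_0$ plays the role of the tangent bundle $T^{1,0}$. Garcia-Fernandez and Gonzalez Molina \cite{GG1} showed that every solution determines an indefinite Hermitian-Einstein metric on a holomorphic orthogonal bundle $\cQ$. We denote its Chern connection by $D$. In \cite{GG2} they introduced a notion of \emph{harmonic metric} for $(\cQ,D)$, and their main result, \cite[Theorem 3.16]{GG2}, says that $(\cQ,D)$ is slope polystable if such a metric exists. They verified this hypothesis for some solutions on the Iwasawa manifold, expected it to hold generically in families, and asked whether it always holds \cite[Question 3.7]{GG2}.

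On the analytic side, Pan, Shen, and Zhang \cite{PSZ} (for non-Hermitian Yang-Mills connections on K\"ahler manifolds) and Wu and Zhang \cite{WZ} (for arbitrary connections on compact Riemannian manifolds) proved that a harmonic metric exists if and only if the connection is completely reducible. This extends the theorem of Corlette and Donaldson for flat connections. The converse of \cite[Theorem 3.16]{GG2} follows easily, as we record in Proposition \ref{prop:equiv}. These results do not say for which solutions $D$ is completely reducible. The difficulty is that $D$ is built from a solution which is usually not explicit, and that it preserves only an indefinite metric.

In this work we decide that question in terms of the holonomy algebra $\fh$ of $(V_0\oplus V_1,h_0\oplus h_1)$. Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{eq:intro}
\text{harmonic metric}\iff\text{polystability}\iff c|_{\fh}\text{ non-degenerate},
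\end{equation}
provided that $T^{1,0}$ is stable and one of three mild conditions holds. In particular, \eqref{eq:intro} holds for all bundles and all solutions on a simply connected Calabi-Yau threefold of K\"ahler type, and there the answer depends only on the holomorphic bundles. The proof compares the real structure preserved by $D$ with the holomorphic filtration of $\cQ$.

We then remove the hypothesis from \cite[Theorem 3.16]{GG2} in the main case of interest. Let $X$ be a simply connected threefold, K\"ahler or not, with $V_0=T^{1,0}$ indecomposable. Theorem \ref{thm:threefold} shows that a solution is polystable and carries a harmonic metric if and only if $V_1$ is not the sum of a trivial bundle with $T^{1,0}$ or its dual. The exception is the \emph{standard embedding} of \cite{CHSW}, whose metric is K\"ahler. Thus, in this setting, the question has a positive answer for every non-K\"ahler solution.

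In general the answer is negative. Section \ref{sec:examples} gives entire moduli spaces of solutions with no harmonic metric, and a non-K\"ahler counterexample for the original system on the Iwasawa manifold. In Theorem \ref{thm:torus} we also settle the question for all solutions of Fu-Yau type on torus bundles, where the curvature of the fibration has to be added to the gauge fields.

We do not obtain an algebraic criterion on every compact complex manifold. Example \ref{ex:sharp} shows that the last equivalence in \eqref{eq:intro} fails in both directions if $T^{1,0}$ is only semistable. We do not know whether stability of $T^{1,0}$ alone suffices.

\section{The Hull-Strominger system and complete reducibility}\label{sec:HS}

\subsection{The system and its orthogonal connection}\label{sec:setup}

Let $X$ be a compact connected complex manifold of dimension $n\geq2$ with a holomorphic volume form $\Omega$, and let $V_0,V_1$ be holomorphic vector bundles over $X$. Fix $\alpha>0$ (a change of sign exchanges the two bundles).

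\begin{definition}
A \emph{solution} of the Hull-Strominger system is a triple $(g,h_0,h_1)$ of Hermitian metrics on $X,V_0,V_1$ such that, for $\omega=g(J\cdot,\cdot)$,
\begin{equation}\label{eq:HS}
\begin{gathered}
F_{h_0}\wedge\omega^{n-1}=0,\qquad F_{h_1}\wedge\omega^{n-1}=0,\qquad d(\|\Omega\|_\omega\omega^{n-1})=0,\\
dd^c\omega=\alpha\tr F_{h_0}\wedge F_{h_0}-\alpha\tr F_{h_1}\wedge F_{h_1}.
\end{gathered}
\end{equation}
\end{definition}

We fix a solution. The metric $g'=\|\Omega\|_\omega^{1/(n-1)}g$ is balanced. Degrees and stability refer to its class $\fb=[\|\Omega\|_\omega\omega^{n-1}]$. Note that $\deg T^{1,0}=0$.

Let $\fa=\mathfrak u(V_0)\oplus\mathfrak u(V_1)$ be the real bundle of pairs of skew-Hermitian endomorphisms. It has a connection $d^h$, induced by the Chern connections, and $F=(F_{h_0},F_{h_1})$ is a $d^h$-closed $\fa$-valued form of type $(1,1)$. The pairing
$$
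c(r,s)=\alpha\tr(r_0s_0)-\alpha\tr(r_1s_1)
$$
is negative definite on $\mathfrak u(V_0)$ and positive definite on $\mathfrak u(V_1)$. On the real bundle $E=TX\oplus\fa$, with pairing $q=g+c$, consider the orthogonal connection
\begin{equation}\label{eq:D}
D_v(Y+r)=\nabla^-_vY+g^{-1}c(i_vF,r)+d^h_vr-F(v,Y).
\end{equation}
Here $\nabla^-=\nabla+\frac12g^{-1}d^c\omega$ and $\nabla$ is the Levi-Civita connection. All pairings are extended $\CC$-bilinearly.

We recall the following facts from \cite{GG1} (see \cite[Sections 2.1 and 3.2]{GG2}). The operator $D^{0,1}$ makes $\cQ=E\otimes\CC$ into a holomorphic orthogonal bundle with pairing $-q$. The connection $D$ is the Chern connection of the indefinite Hermitian metric $\bG(s,t)=q(s,\bar t)$, and
\begin{equation}\label{eq:HE}
F_D\wedge\omega^{n-1}=0 .
\end{equation}
Identify $T^*_{1,0}$ with $T^{0,1}$ by $\xi\mapsto-\frac12g^{-1}\xi$, so that $\cQ=T^{1,0}\oplus\fa_\CC\oplus T^*_{1,0}$. A pointwise calculation from \eqref{eq:D} gives
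\begin{equation}\label{eq:dbar}
D^{0,1}(Z+r+\xi)=\dbar Z+\big(i_ZF+\dbar r\big)+\big(\dbar\xi-i_Z(2i\partial\omega)-2c(F,r)\big).
\end{equation}
In particular, the projections $\pi\colon\cQ\to T^{1,0}$ and $\ker\pi\to\fa_\CC$ are holomorphic.

A subbundle is called \emph{invariant} if it is preserved by $D$, and an invariant subbundle is \emph{irreducible} if it is minimal among the non-zero ones. We reserve the word \emph{parallel} for subbundles and maps preserved by a unitary connection, such as $d^h$. By \eqref{eq:HE}, invariant subbundles of $\cQ$ are holomorphic of degree zero. We will repeatedly use the following standard facts (see \cite[Chapters III and V]{Kob} and \cite{LY,LT}).

\begin{lemma}\label{lem:standard}
Let $W$ be a holomorphic bundle of degree zero. It admits a positive definite Hermitian metric with $F_W\wedge\omega^{n-1}=0$ if and only if it is polystable. In that case:
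\begin{enumerate}
\item holomorphic sections of $W$ are parallel;
\item coherent subsheaves of $W$ have non-positive degree;
\item an injective morphism from a reflexive sheaf of degree zero to $W$ is an isomorphism onto a parallel subbundle.
\end{enumerate}
\end{lemma}

\subsection{Harmonic metrics versus complete reducibility}

A positive definite Hermitian metric $\bH$ on $\cQ$ is \emph{compatible} if the isomorphism $\cQ\cong\cQ^*$ given by the pairing is an isometry. Write $D=\nabla^{\bH}+\Psi$, with $\nabla^{\bH}$ unitary and $\Psi$ self-adjoint. Following \cite[Definition 3.5]{GG2}, a compatible metric is \emph{harmonic} if
$$
(\nabla^{\bH})^*\Psi+i_{\theta_\omega^\sharp}\Psi=0,
$$
where $\theta_\omega$ is the Lee form. By \cite[Lemma 3.3]{GG2}, this is equivalent to $(\nabla^{\bH})^*\Psi=0$ with the adjoint taken with respect to $g'$.

The pair $(\cQ,D)$ is \emph{polystable} \cite[Definition 3.13]{GG2} if every saturated isotropic subsheaf preserved by $D$ has non-positive degree and, when its degree is zero, has a coisotropic complement preserved by $D$. We say that $D$ is \emph{completely reducible} if every invariant subbundle has an invariant complement. This is a property of the holonomy representation, and it is the same for $E$ and for $\cQ$.

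\begin{lemma}\label{lem:dual}
Suppose that $D$ is completely reducible, and let $N$ be an isotropic invariant subbundle of $E$ or of $\cQ$. Then there is an isotropic invariant subbundle $N'$ such that $q$ is a perfect pairing between $N$ and $N'$.
\end{lemma}

\begin{proof}
An invariant complement $C$ of $N^\perp$ is paired perfectly with $N$. Define $j\colon C\to N$ by $q(jw,w')=q(w,w')$ for $w,w'\in C$. This map commutes with $D$, and we can take $N'=\{w-\frac12jw\mid w\in C\}$.
\end{proof}

The next result is a direct consequence of \cite{GG2} and \cite{WZ}. The only point to check is compatibility with the pairing.

\begin{proposition}\label{prop:equiv}
For any solution of \eqref{eq:HS}, the following are equivalent:
\begin{enumerate}
\item there exists a harmonic metric;
\item $(\cQ,D)$ is polystable;
\item $D$ is completely reducible.
\end{enumerate}
\end{proposition}

\begin{proof}
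That (1) implies (2) is \cite[Theorem 3.16]{GG2}. Assume (2). An irreducible invariant subbundle of $\cQ$ is either non-degenerate, or isotropic of degree zero. In both cases it has an invariant complement. This property passes to every invariant subbundle of $\cQ$, so (3) follows by induction on the rank.

Assume (3). By Lemma \ref{lem:dual}, $\cQ$ is an orthogonal sum of non-degenerate irreducible subbundles $W$ and of subbundles $N\oplus N'$, with $N$ and $N'\cong N^*$ isotropic and irreducible. By \cite[Theorem 1.1]{WZ}, a bundle with an irreducible connection over the compact Riemannian manifold $(X,g')$ has a Hermitian metric solving $(\nabla^{\bH})^*\Psi=0$. This metric is unique up to a constant (see the proof of \cite[Corollary 2.1]{WZ}). The dual of a solution is again a solution. On $N\oplus N'$, take a solution on $N$ and its dual on $N'$. On $W\cong W^*$, the dual of a solution $\bH$ equals $\lambda\bH$ for some $\lambda>0$, and then $\sqrt\lambda\,\bH$ is compatible. The direct sum of these metrics is harmonic.
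\end{proof}

\section{Holonomy, isotropic subbundles, and harmonic metrics}\label{sec:holonomy}

\subsection{The holonomy algebra}

Let $\fh\subset\fa$ be the smallest parallel subbundle in which $F$ takes values. By the Ambrose-Singer Theorem, its fibres are the holonomy algebras of the Chern connection of $h_0\oplus h_1$. They are compact Lie algebras, so $\fh=\fz\oplus[\fh,\fh]$, where $\fz$ is the centre. Every parallel subbundle of $\fa_\CC$ is preserved by $\ad\fh$. We denote by $\fh^\perp\subset\fa$ the $c$-orthogonal of $\fh$.

\begin{lemma}\label{lem:criterion}
Assume that $F=0$, or that every irreducible isotropic invariant subbundle of $E$ is contained in $\fa$. Then $D$ is completely reducible if and only if $c|_\fh$ is non-degenerate.
\end{lemma}

\begin{proof}
If $F=0$, then $\fh=0$ and $D$ preserves a positive definite metric, so both conditions hold. We may therefore assume the second alternative. By \eqref{eq:D}, $TX\oplus\fh$ is invariant, and the invariant subbundles contained in $\fa$ are exactly the parallel subbundles of $\fh^\perp$. Thus every irreducible isotropic invariant subbundle lies in $\fh^\perp$.

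Suppose that $c|_\fh$ is non-degenerate. Then $E=(TX\oplus\fh)\oplus\fh^\perp$. On $\fh^\perp$ we have $D=d^h$, which is completely reducible. The summand $TX\oplus\fh$ contains no non-zero isotropic invariant subbundle. Hence each of its invariant subbundles $W$ satisfies $W\cap W^\perp=0$ and has an invariant complement.

Conversely, suppose that $D$ is completely reducible, and apply Lemma \ref{lem:dual} to $N=\fh\cap\fh^\perp$. The bundle $N'$ is a sum of irreducible isotropic invariant subbundles, so $N'\subset\fh^\perp$. It is therefore orthogonal to $N\subset\fh$, which forces $N=0$.
\end{proof}

\subsection{Isotropic subbundles and the Atiyah class}

We study next the isotropic invariant subbundles which are not contained in $\fa$. The following result is the key step of the paper.

\begin{proposition}\label{prop:structure}
Assume that $T^{1,0}$ is polystable. Let $N\subset E$ be an irreducible isotropic invariant subbundle which is not contained in $\fa$. Then there are a non-zero holomorphic subbundle $S\subset T^{1,0}$ of degree zero and a parallel subbundle $U\subset\fa_\CC$ such that:
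\begin{enumerate}
\item $U\cap\overline U=0$, and $c(u,\bar u)<0$ for every non-zero $u\in U$;
\item the form $Z\mapsto i_ZF \bmod U$ is $\dbar$-exact in $\Omega^{0,1}(\Hom(S,\fa_\CC/U))$;
\item the form $c(F,\cdot)|_U$ is $\dbar$-exact in $\Omega^{1,1}(U^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $N$ is real and isotropic, $\bG$ vanishes on $N_\CC$. Since $\bG$ is positive definite on $TX\otimes\CC$, at every point we have
\begin{equation}\label{eq:transverse}
N_\CC\cap(TX\otimes\CC)=0 .
\end{equation}

\textbf{Step 1.} Let $\mathcal K$ and $\mathcal S$ be the kernel and image sheaves of $\pi\colon N_\CC\to T^{1,0}$. The sheaf $\mathcal K$ is reflexive. We have $\mathcal S\neq0$, because a real element of $\ker\pi$ lies in $\fa$. By \eqref{eq:transverse}, the holomorphic projection $\mathcal K\to\fa_\CC$ is injective. Both $\fa_\CC$ and $T^{1,0}$ are polystable of degree zero, so $\deg\mathcal K\leq0$ and $\deg\mathcal S\leq0$. These two degrees add up to $\deg N_\CC=0$, and hence both vanish.

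By Lemma \ref{lem:standard}, $\mathcal K$ projects isomorphically onto a parallel subbundle $U\subset\fa_\CC$. It is therefore the sheaf of sections of a holomorphic subbundle
$$
K=\{u+\zeta(u)\mid u\in U\}\subset N_\CC,
$$
for a smooth bundle map $\zeta\colon U\to T^{0,1}$. Now $\mathcal S\cong N_\CC/K$ is locally free of degree zero, so by the same lemma it is a subbundle $S\subset T^{1,0}$. In particular, $K=N_\CC\cap\ker\pi$ at every point.

\textbf{Step 2.} Set $M=N_\CC\cap\fa_\CC$. We claim that $M=U\cap\overline U$. We have $M\subset K$, so $M\subset U$, and $M$ is stable under conjugation. This gives one inclusion. Conversely, let $u\in U\cap\overline U$. Then $u+\zeta(u)$ and $u+\overline{\zeta(\bar u)}$ both lie in $N_\CC$, so they are equal by \eqref{eq:transverse}. The vectors $\zeta(u)$ and $\overline{\zeta(\bar u)}$ have opposite types, so they vanish and $u\in M$.

It follows that $M$ is a parallel subbundle of $\fa_\CC$. For a section $u$ of $M$, the difference $D_vu-d^h_vu$ lies in $N_\CC$ and, by \eqref{eq:D}, in $TX\otimes\CC$. It therefore vanishes, and $M$ is invariant. As $M$ is real, and $N$ is irreducible and not contained in $\fa$, we conclude that $M=0$. Hence $U\cap\overline U=0$ and $\zeta$ is injective. Finally,
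$$
0=\bG(u+\zeta(u),u+\zeta(u))=c(u,\bar u)+|\zeta(u)|^2_g ,
$$
which proves (1).

\textbf{Step 3.} Choose a smooth splitting $s\colon S\to N_\CC$ of $\pi$, and let $a\colon S\to\fa_\CC$ be its $\fa_\CC$-component. Since $\pi$ and $N_\CC$ are holomorphic, $\dbar s$ takes values in $K$. By \eqref{eq:dbar}, the $\fa_\CC$-component of $(\dbar s)(Z)$ is $i_ZF+(\dbar a)(Z)$. This must take values in $U$, which proves (2). Statement (3) is the $T^*_{1,0}$-component, in \eqref{eq:dbar}, of the condition that the map $u\mapsto u+\zeta(u)$ from $U$ to $\cQ$ is holomorphic.
\end{proof}

When the tangent bundle is stable, this imposes strong restrictions on the Atiyah class of the gauge bundles.

\begin{lemma}\label{lem:exact}
Assume that $T^{1,0}$ is stable, and that $E$ has an irreducible isotropic invariant subbundle which is not contained in $\fa$. Then:
\begin{enumerate}
\item $F=\dbar a+\partial a'$ for some $a\in\Omega^{1,0}(\fa_\CC)$ and $a'\in\Omega^{0,1}(\fa_\CC)$;
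\item the component of $F$ in $[\fh,\fh]$ is $\dbar$-exact in $\Omega^{1,1}([\fh,\fh]_\CC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Proposition \ref{prop:structure} we have $S=T^{1,0}$. So there is $\gamma\in\Omega^{1,0}(\fa_\CC)$ such that $F-\dbar\gamma$ takes values in $U$. Since $F$ is real, $F-\partial\bar\gamma$ takes values in $\overline U$. The connection $d^h$ is unitary and $U\cap\overline U=0$, so there is a parallel projection $\Pi\colon\fa_\CC\to U$ which vanishes on $\overline U$. Then
$$
(1-\Pi)F=\dbar\big((1-\Pi)\gamma\big),\qquad \Pi F=\partial(\Pi\bar\gamma),
$$
which proves (1).

The fibres of $U\cap\fh_\CC$ are ideals of $\fh_\CC$. Every simple ideal of the complexification of a compact Lie algebra is stable under conjugation. As $U\cap\overline U=0$, this gives $U\cap\fh_\CC\subset\fz_\CC$, and so $(U+\fz_\CC)\cap[\fh,\fh]_\CC=0$. Choose a parallel projection of $\fa_\CC$ onto $[\fh,\fh]_\CC$ which vanishes on $U+\fz_\CC$. Applying it to $F-\dbar\gamma$ proves (2).
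\end{proof}

\subsection{The existence criterion}

We will use two theorems of Biswas and Dumitrescu.
\begin{itemize}
\item[(BD1)] On a simply connected compact K\"ahler manifold with $c_1=0$, a holomorphic vector bundle which admits a holomorphic connection is trivial \cite[Theorem 6.2]{BD1}.
\item[(BD2)] A compact complex manifold whose holomorphic tangent bundle carries a non-degenerate holomorphic quadratic form has infinite fundamental group \cite{BD2}.
\end{itemize}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $(g,h_0,h_1)$ be a solution of \eqref{eq:HS} such that $T^{1,0}$ is $\fb$-stable. Assume one of the following conditions:
\begin{itemize}
\item[(a)] for some $k\geq1$ and $j\in\{0,1\}$, the class of $ch_k(V_j)$ in Aeppli cohomology is non-zero;
\item[(b)] $X$ is simply connected and admits a K\"ahler metric;
\item[(c)] $X$ is a simply connected threefold and $\fh$ is not abelian.
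\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item there exists a harmonic metric;
\item $(\cQ,D)$ is polystable;
\item the pairing $c=\alpha\tr_{V_0}-\alpha\tr_{V_1}$ is non-degenerate on $\fh$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:equiv} and Lemma \ref{lem:criterion}, it suffices to show that the two conclusions of Lemma \ref{lem:exact} lead to a contradiction or to $F=0$.

In case (a), write $a=(a_0,a_1)$ and $a'=(a_0',a_1')$. Since $F$ is $\partial$-closed and $\dbar$-closed,
$$
\tr F_{h_j}^k=\dbar\tr\big(a_j\wedge F_{h_j}^{k-1}\big)+\partial\tr\big(a'_j\wedge F_{h_j}^{k-1}\big).
$$
So all the classes in (a) vanish, which is a contradiction.

In case (b), the holonomy group of $d^h$ is connected, so $\fz$ is a trivial bundle with trivial connection. The component $F_\fz$ is closed and, by Lemma \ref{lem:exact}(1), it lies in $\operatorname{Im}\partial+\operatorname{Im}\dbar$. By the $\partial\dbar$-Lemma it is $\dbar$-exact. Together with Lemma \ref{lem:exact}(2), this shows that $F$ is $\dbar$-exact, that is, $V_0$ and $V_1$ admit holomorphic connections. They are trivial by (BD1), and hence $F=0$ by Lemma \ref{lem:standard}(1).

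In case (c), the holonomy group is again connected, so a simple ideal of the holonomy algebra defines a parallel subbundle $\fs\subset\fh$. The holonomy of $\fs_\CC$ is irreducible, so $\fs_\CC$ is stable of degree zero. By Lemma \ref{lem:exact}(2), $F_\fs=\dbar\gamma$ for some $\gamma\in\Omega^{1,0}(\fs_\CC)$. Then $d^h-\ad\gamma$ is a holomorphic connection on $\fs_\CC$. Its curvature is $\ad\Theta$, with
$$
\Theta\in H^0(\Lambda^2T^*_{1,0}\otimes\fs_\CC)\cong H^0(\Hom(T^*_{1,0},\fs_\CC)),
$$
where we use $\Omega$ to identify $\Lambda^2T^*_{1,0}$ with $T^{1,0}$. If $\Theta=0$, then $\fs_\CC$ is trivial because $X$ is simply connected. This contradicts its stability, as its rank is at least three. If $\Theta\neq0$, then it is an isomorphism, both bundles being stable of degree zero. The Killing form of $\fs_\CC$ then contradicts (BD2).
\end{proof}

\begin{remark}
Condition (a) holds if $n=3$, the Euler characteristic of $X$ is non-zero, and $V_0$ is smoothly isomorphic to $T^{1,0}$.
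\end{remark}

On irreducible K\"ahler manifolds no assumption on the solution is needed, and the criterion involves only holomorphic data.

\begin{corollary}\label{cor:Kahler}
Let $X$ be simply connected and admit a K\"ahler metric with holonomy $SU(n)$ or $Sp(n/2)$. Fix $x\in X$ and set $V=V_0\oplus V_1$. Let $\fh(V)\subset\End V_{0,x}\oplus\End V_{1,x}$ be the Lie algebra which annihilates the values at $x$ of all holomorphic sections of all the bundles $V^{\otimes k}\otimes(V^*)^{\otimes l}$. Then a solution of \eqref{eq:HS} admits a harmonic metric if and only if $\tr_{V_0}-\tr_{V_1}$ is non-degenerate on $\fh(V)$.
\end{corollary}

\begin{proof}
We first check that $T^{1,0}$ is $\fb$-stable. On a compact K\"ahler manifold with pseudo-effective canonical bundle, every torsion-free quotient of $T^*_{1,0}$ has pseudo-effective determinant. This is proved in \cite{CP} for projective manifolds, which covers holonomy $SU(n)$ with $n\geq3$, and in \cite[Corollary 5.2]{CaoP} in general. Let $\mathcal S\subset T^{1,0}$ be saturated with $0<\rk\mathcal S<n$. The image of $T^*_{1,0}\to\mathcal S^*$ has determinant $(\det\mathcal S)^{-1}$, so $-c_1(\mathcal S)$ is represented by a closed positive current. This current is non-zero, because $T^{1,0}$ is stable for the class of the Ricci-flat K\"ahler metric. Pairing it with the closed positive form $\|\Omega\|_\omega\omega^{n-1}$ gives $\deg\mathcal S<0$.

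By Theorem \ref{thm:main}(b), it remains to see that $\fh(V)=\fh_x\otimes\CC$. Let $G$ be the closure of the connected holonomy group of $h_0\oplus h_1$ at $x$, with Lie algebra $\mathfrak g$. By Lemma \ref{lem:standard}(1), holomorphic tensors correspond to $G$-invariant tensors. A compact group is the stabilizer of its invariant tensors, so $\fh(V)=\mathfrak g\otimes\CC$.

Suppose that $\fh_x\neq\mathfrak g$. By density, $[\mathfrak g,\mathfrak g]\subset\fh_x$. So the Chern-Weil map $\lambda\mapsto[\lambda(F)]$, from $(\mathfrak g/[\mathfrak g,\mathfrak g])^*$ to $H^2(X,\RR)$, has non-zero kernel. This map sends the suitably normalized differentials of characters to integral classes. Hence its kernel contains the differential $\lambda$ of a non-trivial character of $G$. By the $\partial\dbar$-Lemma, $\lambda(F)=dd^cf$ with $dd^cf\wedge\omega^{n-1}=0$, and so $\lambda(F)=0$. The character is then trivial on the holonomy group, and hence on $G$, a contradiction.
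\end{proof}

\subsection{Simple holonomy and the standard embedding}

Let $\fh_0$ be the holonomy algebra of $h_0$, which is the projection of $\fh$ to $\mathfrak u(V_0)$. The next lemma holds on any $X$. Its last step is the no-go argument of \cite[Proposition 2.15]{GG2}, applied to a subquotient of $E$.

\begin{lemma}\label{lem:simple}
Assume that $\fh_0$ is simple and that $c|_\fh$ is degenerate. Then $g$ is K\"ahler, $c|_\fh=0$, and $\fh\to\fh_0$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\fh'=\fh\cap\mathfrak u(V_1)$, an ideal on which $c$ is positive definite. Let $\fs\cong\fh_0$ be the complementary ideal. Since $\fs=[\fs,\fs]$ commutes with $\fh'$ and $c$ is $\ad$-invariant, $c(\fs,\fh')=0$. The form $c|_\fs$ is a multiple of the Killing form, so degeneracy means that $c|_\fs=0$.

Therefore $\fs\subset\fh^\perp$ is invariant. The quotient $E'=(TX\oplus\fh)/\fs\cong TX\oplus\fh'$ inherits a connection which satisfies \eqref{eq:HE} and preserves a positive definite metric. The holomorphic subbundle $T^*_{1,0}\subset E'_\CC$ has degree zero, so it is parallel by Lemma \ref{lem:standard}. Its Hermitian orthogonal $T^{1,0}\oplus\fh'_\CC$ is then holomorphic. By \eqref{eq:dbar}, this means that $\partial\omega=0$ and $c(F,\fh')=0$. The second identity gives $\fh'\subset\fh^\perp$, and so $\fh'=0$.
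\end{proof}

\begin{corollary}\label{cor:nonKahler}
Under the hypotheses of Theorem \ref{thm:main}, if $\fh_0$ is simple and $g$ is not K\"ahler, then the solution is polystable and admits a harmonic metric. In particular, this holds for every non-K\"ahler solution on a simply connected threefold such that $T^{1,0}$ is stable and $V_0$ is stable of rank three with trivial determinant.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:simple}. For the second, the holonomy group of $h_0$ is a connected irreducible subgroup of $SU(3)$, hence conjugate to $SO(3)$ or equal to $SU(3)$. So $\fh_0$ is simple and (c) holds.
\end{proof}

For $V_0=T^{1,0}$ we can list all the exceptions.

\begin{theorem}\label{thm:threefold}
Let $X$ be a simply connected compact complex threefold with a holomorphic volume form, and assume that $T^{1,0}$ is holomorphically indecomposable. A solution of \eqref{eq:HS} with $V_0=T^{1,0}$ is polystable and admits a harmonic metric unless
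\begin{equation}\label{eq:standard}
V_1\cong T^{1,0}\oplus\cO_X^{\oplus k}\qquad\text{or}\qquad V_1\cong T^*_{1,0}\oplus\cO_X^{\oplus k}
\end{equation}
for some $k\geq0$. If \eqref{eq:standard} holds, then $g$ is K\"ahler, $(\cQ,D)$ is not polystable, and there is no harmonic metric.
\end{theorem}

\begin{proof}
The existence of $h_0$ shows that $T^{1,0}$ is polystable, and hence stable. As above, the holonomy group of $h_0$ is $SO(3)$ or $SU(3)$, and the first option is excluded by (BD2). By Theorem \ref{thm:main}(c) and Lemma \ref{lem:simple}, it suffices to show that $c|_\fh$ is degenerate if and only if \eqref{eq:standard} holds.

An isomorphism as in \eqref{eq:standard} is parallel, by Lemma \ref{lem:standard}(1). Then $\fh\cong\mathfrak{su}(3)$ and the two traces agree on it, so $c|_\fh=0$.

Conversely, suppose that $c|_\fh$ is degenerate. By Lemma \ref{lem:simple}, $\fh$ is the graph of a representation $\varrho$ of $\mathfrak{su}(3)$ with $\tr\varrho(y)^2=\tr y^2$. Take $y=\operatorname{diag}(1,-1,0)$ in the complexification. The eigenvalues of $\varrho(y)$ are integers, symmetric about zero, and their squares add up to $2$. An irreducible summand with highest weight $(l,m)$ contributes the eigenvalues $\pm(l+m)$. So $\varrho$ has exactly one non-trivial summand, and for it $l+m=1$. That summand is the standard representation or its dual. The holonomy group of $h_0\oplus h_1$ is connected, so it is the graph of the corresponding representation of $SU(3)$. This gives \eqref{eq:standard}.
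\end{proof}

\begin{remark}
A simply connected K\"ahler threefold with trivial canonical bundle has holonomy $SU(3)$, so its tangent bundle is indecomposable. On such a manifold, Corollary \ref{cor:nonKahler} gives a harmonic metric for the non-K\"ahler solutions of \eqref{eq:HS} constructed in \cite{AG} and \cite[Section 3.2]{CPY}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Families of solutions without harmonic metrics}

Let $X$ be a simply connected K\"ahler threefold with trivial canonical bundle, and let $g$ be a Ricci-flat K\"ahler metric. Then $V_0=V_1=T^{1,0}$, with $h_0=h_1=g$, is a solution for every $\alpha$. By Theorem \ref{thm:threefold} it has no harmonic metric. This answers \cite[Question 3.7]{GG2} in the negative.

The failure can also be stable under deformation of all the data.

\begin{example}
Suppose further that the Picard number of $X$ is at least two. Choose an ample class $\kappa$ and a line bundle $L$ with $c_1(L)\neq0$ and $c_1(L)\cdot\kappa^2=0$, and set $V_0=V_1=L$. The Ricci-flat metric in $\kappa$, with a Hermitian-Einstein metric $h_0=h_1$ on $L$, is a solution. On any small deformation of $(X,V_0,V_1)$ the two line bundles remain isomorphic, since $H^1(\cO)=0$. So every solution there has $F_{h_0}=F_{h_1}\neq0$, and $\fh$ is a null line. By Theorem \ref{thm:main}(b), which applies as in Corollary \ref{cor:Kahler}, none of these solutions admits a harmonic metric.
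\end{example}

\subsection{Solutions of Fu-Yau type}

Let $B$ be a K3 surface or a complex $2$-torus, with a Ricci-flat K\"ahler form $\omega_B^0$ and a holomorphic volume form $\Omega_B$. Let $p\colon X\to B$ be a principal $T^2$-bundle with connection form $\sigma=\eta_1+i\eta_2$, such that
$$
d\sigma=\rho+\chi,\qquad \rho=\rho_1+i\rho_2,\qquad\chi=\chi_1+i\chi_2 .
$$
Here $\rho_1,\rho_2$ are closed real anti-self-dual forms on $B$, and $\chi$ is a constant multiple of $\Omega_B$. We omit pull-backs. As in \cite{GP,FY}, $X$ has a complex structure for which $p$ is holomorphic and $\sigma$ has type $(1,0)$, and $\Omega=\Omega_B\wedge\sigma$ is a holomorphic volume form. We say that a solution is of \emph{Fu-Yau type} if the $(V_j,h_j)$ are pulled back from $B$ and
$$
\omega=\omega_B+\eta_1\wedge\eta_2,\qquad\omega_B=e^f\omega_B^0,\qquad f\in C^\infty(B).
$$
Then $F$ is anti-self-dual on $B$. Over $B$, define
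$$
\tilde\fa=\RR^2\oplus\fa,\qquad \tilde F=(\rho_1,\rho_2,F),\qquad\tilde c=(\text{Euclidean product})\oplus c,
$$
with the trivial connection on $\RR^2$. Let $\tilde\fh\subset\tilde\fa$ be the smallest parallel subbundle in which $\tilde F$ takes values. Using the vertical vector fields $v_1,v_2$ dual to $\eta_1,\eta_2$, we identify $E=p^*(TB\oplus\tilde\fa)$.

\begin{lemma}\label{lem:reduction}
Let $D_B$ be the connection on $TB\oplus\tilde\fa$ defined by \eqref{eq:D} for the data $(g_B,\tilde F,\tilde c)$. Then
$$
D=p^*D_B+\eta_1\otimes\chi_1^\sharp+\eta_2\otimes\chi_2^\sharp,
$$
where $\chi_k^\sharp$ vanishes on $\tilde\fa$ and is given on $TB$ by $g_B(\chi_k^\sharp Y,W)=\chi_k(Y,W)$.
\end{lemma}

\begin{proof}
From $\partial\sigma=\chi$ and $\dbar\sigma=\rho$ we obtain
\begin{equation}\label{eq:torsion}
d^c\omega=d^c\omega_B+\textstyle\sum_k\eta_k\wedge(\chi_k-\rho_k).
\end{equation}
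For horizontal lifts $Y,W$ of vector fields on $B$, the Levi-Civita connection satisfies
$$
\nabla_YW=\nabla^{g_B}_YW-\tfrac12\textstyle\sum_kd\eta_k(Y,W)v_k,\qquad\nabla_Yv_k=\nabla_{v_k}Y=\tfrac12g^{-1}i_Yd\eta_k,
$$
and $\nabla_{v_k}v_l=0$. Adding $\frac12g^{-1}d^c\omega$, we get $\nabla^-_{v_k}v_l=0$ and
$$
\nabla^-_YW=\nabla^{g_B,-}_YW-\textstyle\sum_k\rho_k(Y,W)v_k,\qquad\nabla^-_Yv_k=g^{-1}i_Y\rho_k,\qquad\nabla^-_{v_k}Y=\chi_k^\sharp Y.
$$
Substituting in \eqref{eq:D} gives the result.
\end{proof}

\begin{theorem}\label{thm:torus}
A solution of Fu-Yau type admits a harmonic metric, or equivalently is polystable, if and only if $\tilde c$ is non-degenerate on $\tilde\fh$. This holds whenever $\fh_0$ is simple and $g$ is not K\"ahler.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduction}, the proof of Lemma \ref{lem:criterion} applies verbatim with $TB,\tilde\fa,\tilde F,\tilde c$ in place of $TX,\fa,F,c$. So let $N$ be an irreducible isotropic invariant subbundle. We must show that $N\subset\tilde\fa$ or $\tilde F=0$.

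Suppose that $\chi\neq0$. On $TB$, the endomorphisms $\chi_1^\sharp,\chi_2^\sharp$ are non-zero multiples of anticommuting complex structures. Hence $F_D(v_1,v_2)=[\chi_1^\sharp,\chi_2^\sharp]$ is invertible on $TB$ and zero on $\tilde\fa$. It maps $N$ into $N\cap TB=0$, and so $N\subset\tilde\fa$.

Suppose that $\chi=0$ and $N\not\subset\tilde\fa$. Then $D=p^*D_B$, the bundle $N$ is pulled back from $B$, and the curvature of $D_B$ is anti-self-dual by \eqref{eq:HE}. Formula \eqref{eq:dbar} holds for $D_B$, and $T^{1,0}B$ is polystable for $\omega_B^0$. So the proof of Proposition \ref{prop:structure} applies on $B$. It gives $0\neq S\subset T^{1,0}B$ and $U\subset\tilde\fa_\CC$, and $S$ is parallel for $\omega^0_B$ by Lemma \ref{lem:standard}.

The form $\tilde F$ is closed and anti-self-dual. By the K\"ahler identities it is harmonic in $\Omega^{0,1}(T^*_{1,0}B\otimes\tilde\fa_\CC)$, and so is its image under any parallel map. The exact forms in Proposition \ref{prop:structure}(2) and (3) therefore vanish. That is, $i_Z\tilde F$ takes values in $U$ for $Z\in S$, and $\tilde c(\tilde F,U)=0$. A value $u$ of $i_Z\tilde F$ then satisfies $\tilde c(u,\bar u)=0$, so $u=0$ by Proposition \ref{prop:structure}(1). A real anti-self-dual form with non-trivial kernel vanishes, and hence $\tilde F=0$.

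For the last statement, write $\fh=\fs\oplus\fh'$ as in the proof of Lemma \ref{lem:simple}. The bundle $\tilde\fh\subset\RR^2\oplus\fh$ projects onto $\fh$ and is preserved by $\ad\fh$, so it contains $[\fs,\tilde\fh]=\fs$. It is then the orthogonal sum of $\fs$ and a positive definite subbundle of $\RR^2\oplus\fh'$. If it is degenerate, then $c|_\fs=0$, and $g$ is K\"ahler by Lemma \ref{lem:simple}.
\end{proof}

\subsection{The Iwasawa manifold and a related nilmanifold}

Let $B=\CC^2/\ZZ[i]^2$ and $\omega_B^0=\frac i2(dz_{1\bar1}+dz_{2\bar2})$, and take $f=0$. Following \cite[Section 4.1]{GG2}, for $\nu=(k,l,m)\in\ZZ^3$ let $L_\nu$ be a Hermitian holomorphic line bundle on $B$ with anti-self-dual curvature
$$
F_\nu=\pi\big(k(dz_{1\bar1}-dz_{2\bar2})+l(dz_{1\bar2}+dz_{2\bar1})+im(dz_{1\bar2}-dz_{2\bar1})\big).
$$
Then $F_\nu\wedge F_\mu=2\pi^2(\nu\cdot\mu)\,dz_{12\bar1\bar2}$. We denote by $e_1,e_2,e_3$ the standard basis of $\ZZ^3$.

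The Iwasawa manifold is the torus bundle $X\to B$ with $\rho=0$, $\chi=dz_{12}$, and fibre $\CC/\ZZ[i]$. Its metric $\omega=\omega_B^0+\eta_1\wedge\eta_2$ is balanced, $\|\Omega\|_\omega$ is constant, and $dd^c\omega=dz_{12\bar1\bar2}$.

\begin{proposition}\label{prop:Iwasawa}
On the Iwasawa manifold, let $V_0=\bigoplus_aL_{\nu_a}$ and $V_1=\bigoplus_bL_{\mu_b}$, and consider the $3\times3$ matrix
$$
A=\textstyle\sum_a\nu_a\nu_a^t-\sum_b\mu_b\mu_b^t .
$$
These data solve \eqref{eq:HS} if and only if $2\pi^2\alpha\tr A=1$. In that case, there is a harmonic metric if and only if $\rk A$ equals the dimension of the span of all the $\nu_a$ and $\mu_b$.
\end{proposition}

\begin{proof}
Only the Bianchi identity needs checking, and it reads $1=2\pi^2\alpha\tr A$. We have $\tilde\fh=\fh$, and this is the image of the map $t\mapsto(i\nu_a\cdot t,\,i\mu_b\cdot t)$ defined on $\RR^3$. The pull-back of $c$ by this map is $-\alpha A$. The result follows from Theorem \ref{thm:torus}.
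\end{proof}

If $V_0=L_\nu$ and $V_1=L_\mu$, the Bianchi identity forces $|\nu|\neq|\mu|$, and the rank condition always holds. So all the solutions in \cite[Proposition 4.1]{GG2} admit a harmonic metric, without the condition $\nu\cdot\mu=0$ imposed in \cite[Proposition 4.2]{GG2}. In higher rank we obtain a non-K\"ahler counterexample.

\begin{example}
Take $\alpha=1/(12\pi^2)$ and
$$
V_0=L_{2e_1}\oplus L_{-e_1+e_2}\oplus L_{-e_1-e_2},\qquad V_1=L_{e_2}\oplus L_{-e_2}.
$$
Then $A=\operatorname{diag}(6,0,0)$, while the span has dimension two. So this non-K\"ahler solution is not polystable and has no harmonic metric.

It is a solution of the original system, in the sense that $V_0$ is smoothly isomorphic to the trivial bundle $T^{1,0}$. Indeed, $c_1(V_0)=0$ and $c_3(V_0)=0$. The primitive integral class $[\operatorname{Re}dz_{12}]$ is an Euler class of the fibration, so it pulls back to zero. By Poincar\'e duality on $B$, so does $H^4(B,\ZZ)$, and hence $c_2(V_0)=0$ in $H^4(X,\ZZ)$. An $SU(3)$-bundle on a closed oriented $6$-manifold with $c_2=c_3=0$ is trivial.
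\end{example}

To finish, we show that stability cannot be weakened to semistability in Theorem \ref{thm:main}.

\begin{example}\label{ex:sharp}
Let $X\to B$ be the torus bundle with $\chi=0$, $\rho_2=0$, and $\rho_1=i\sqrt\alpha\,F_{e_1}$, where the first circle has length $2\pi\sqrt\alpha$. The metric $\omega=\omega_B^0+\eta_1\wedge\eta_2$ is balanced, $\|\Omega\|_\omega$ is constant, and $dd^c\omega=\alpha F_{e_1}\wedge F_{e_1}$ by \eqref{eq:torsion}. Hence
$$
V_0=L_{e_1}\oplus L_{e_2},\qquad V_1=L_{e_k},\qquad k\in\{1,3\},
$$
gives a solution. The bundle $T^{1,0}$ is an extension of trivial bundles, so it is semistable. Condition (a) of Theorem \ref{thm:main} holds, because $c_1(V_0)$ pairs non-trivially with the closed $(2,2)$-form $F_{e_2}\wedge\eta_1\wedge\eta_2$.

Both $\fh$ and $\tilde\fh$ have coordinates $(t_1,t_2)$ if $k=1$, and $(t_1,t_2,t_3)$ if $k=3$. In these coordinates,
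$$
c|_\fh=\alpha(t_k^2-t_1^2-t_2^2),\qquad\tilde c|_{\tilde\fh}=\alpha(t_k^2-t_2^2).
$$
We apply Theorem \ref{thm:torus}. For $k=1$ there is a harmonic metric, although $c|_\fh$ is degenerate. For $k=3$ there is none, although $c|_\fh$ is non-degenerate.
\end{example}

\end{document}
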